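# A short proof of the high-frequency dispersive estimate for Schrödinger operators in dimensions $n\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardoso, Cuevas and Vodev proved the high-frequency $L^1\to L^\infty$ estimate for $-\Delta+V$ on $\mathbb R^n$, $n\ge4$, for potentials with decay rate $\delta>n-1$ and slightly fewer than $n/2$ derivatives. We give a short, self-contained proof that needs only $\delta>(n+2)/2$ and $k>(n-2)/2$ derivatives. A separate final section lowers the threshold to $(n-3)/2$, the optimal value, which those authors conjectured.

## 1. Introduction

Let $n\ge4$, let $V$ be real and bounded, and let $H=-\Delta+V$ on $L^2(\mathbb R^n)$. Let $\chi_a$ be any smooth function equal to $0$ on $(-\infty,a]$ and to $1$ on $[a+1,\infty)$. We study the estimate
$$\|e^{itH}\chi_a(H)\|_{L^1\to L^\infty}\le C|t|^{-n/2},\qquad t\ne0. \tag{1}$$
For $k=k_0+\nu$, with $k_0\ge0$ an integer and $0\le\nu<1$, let $\mathcal C^k_\delta$ be the space of $V\in C^{k_0}$ with finite norm
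$$\|V\|_{k,\delta}=\sup_x\,\langle x\rangle^\delta\Big(\sum_{|\alpha|\le k_0}|\partial^\alpha V(x)|+\nu\sum_{|\alpha|=k_0}\sup_{0<|y|\le1}\frac{|\partial^\alpha V(x+y)-\partial^\alpha V(x)|}{|y|^\nu}\Big).$$

The main theorem of Cardoso, Cuevas and Vodev [3, Theorem 1.1] is the following. *Given $\delta>n-1$, there is $k_n\in[\frac{n-3}2,\frac n2)$ such that (1) holds for large $a$ whenever $V\in\mathcal C^k_\delta$ and $k>k_n$.* Their proof gives a value $k_n\ge\frac n2-\frac3{2(n-1)}$. They conjectured that $k_n=\frac{n-3}2$ is admissible.

### Other known results

- Journé, Soffer and Sogge [7] proved the dispersive estimate when $\widehat V\in L^1$ and $V$ decays fast enough. Moulin and Vodev [8] reduced the required decay rate to $\delta>n-1$.
- The wave operator bounds of Yajima [10, 11] and Finco–Yajima [5] give (1) for $k>\frac{n-2}2-\frac1{n-1}$ and $\delta>n+2$.
- Cardoso, Cuevas and Vodev [2] reached $k>\frac{n-3}2$ for $n=4$, $\delta>3$, and for $n=5$, $\delta>5$.
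- Erdoğan and Green [4] reached $k=\frac{n-3}2$ for $n=5,7$ and $\delta>\frac{3n+5}2$.
- Goldberg and Visan [6] gave compactly supported counterexamples for $k<\frac{n-3}2$.

To my knowledge, [3] contains the only previous proof of its theorem. That proof uses a semiclassical expansion, the Helffer–Sjöstrand formula, weighted frequency-localized propagator bounds, and oscillatory integral estimates for the first Duhamel term. Much of this is imported from earlier papers.

### What is new

**Theorem 1.** *Let $n\ge4$, $\delta>\frac{n+2}2$ and $k>\frac{n-2}2$. For every real $V\in\mathcal C^k_\delta$, the estimate (1) holds for all sufficiently large $a$.*

Since $n-1\ge\frac{n+2}2$, this contains the theorem of [3], with $k_n=\frac{n-2}2$. The complete proof is in Sections 2–4, and it has two ideas.

1. In each Dyson integrand we split $V$ into a part with integrable Fourier transform and an integrable part. We choose the splitting *after fixing the interaction times*. The time integrals then converge absolutely.
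2. We treat $\chi_a(H)$ as a high-pass filter in the time variable. After filtering, the localized Duhamel equation is solved by a Neumann series.

The proof uses no resolvent kernels, limiting absorption principle, stationary phase or semiclassical calculus. It quotes only textbook facts. It also gives the second, conditional, theorem of [3] in a few lines.

Section 5 is a supplement and is not needed for Theorem 1. It sharpens one estimate and thereby proves the conjecture of [3], which to my knowledge was open in general dimension.

**Theorem 2.** *Theorem 1 remains true for $k>\frac{n-3}2$.*

The endpoint $k=\frac{n-3}2$ is not treated here.

### Borrowed ideas

Identity (3) below is from [7]. A splitting of $V$ by mollification, at a scale tied to the energy, appears in [3]. Our $K_V$ is a Peetre $K$-functional. Summing the whole perturbation series for a small potential follows Rodnianski–Schlag [9]. Step 1 of Section 3 is the high-frequency step in the proof of Wiener's lemma, as used in dimension three by Beceanu–Goldberg [1]. Formula (13) is Yajima's [10]. We prove everything we use from these sources.

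### Conventions

All potentials are real. We write $U(t)=e^{-it\Delta}$ and $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)\,d\xi$. The norm $\|A\|_{1\to\infty}$ is the supremum of $|\langle Af,g\rangle|$ over $f,g\in L^1\cap L^2$ of unit $L^1$ norm. Operator integrals are understood weakly. Recall that $\|U(t)\|_{1\to\infty}\le|t|^{-n/2}$.

## 2. The Dyson terms

For bounded potentials $V_1,\dots,V_m$ and times $0=s_0<s_1<\dots<s_m<t$, put
$$\Pi=U(t-s_m)V_mU(s_m-s_{m-1})\cdots V_1U(s_1),$$
$$D_t(V_1,\dots,V_m)=\int_{0<s_1<\dots<s_m<t}\Pi\,ds.$$
For $m=0$ this means $D_t=U(t)$.

**Proposition 3.** *Let $k>\frac{n-2}2$ and $\delta>\frac{n+2}2$. There are $C_0,\varepsilon>0$ such that, for all $m\ge0$, $t>0$ and $V_j\in\mathcal C^k_\delta$,*
$$\|D_t(V_1,\dots,V_m)\|_{1\to\infty}\le t^{-n/2}\prod_{j=1}^m\Big(C_0\min(t,1)^\varepsilon\|V_j\|_{k,\delta}\Big). \tag{2}$$

The proof uses the nonincreasing function
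$$K_V(s)=\inf\big\{\|\widehat{V'}\|_1+s^{-n/2}\|V''\|_1:\ V=V'+V''\big\},\qquad s>0.$$

**Lemma 4.** *With $\sigma_j=\frac12\min(s_j-s_{j-1},\,t-s_j)$, we have*
$$\|\Pi\|_{1\to\infty}\le t^{-n/2}\prod_{j=1}^mK_{V_j}(\sigma_j).$$

*Proof.* Write $V[s]=U(-s)VU(s)$. Taking Fourier transforms shows that
$$\big(U(-s)e^{ix\cdot\xi}U(s)f\big)(x)=e^{ix\cdot\xi-is|\xi|^2}f(x-2s\xi). \tag{3}$$
Hence $\|V[s]\|_{1\to1}\le\|\widehat V\|_1$. Since $\Pi=U(t)V_m[s_m]\cdots V_1[s_1]$, we get
$$\|\Pi\|_{1\to\infty}\le t^{-n/2}\prod_j\|\widehat V_j\|_1. \tag{4}$$

Now split each $V_j=V_j'+V_j''$ and expand $\Pi$ into $2^m$ terms. Consider the term in which $V_j''$ occurs exactly for $j\in J$. Let $r_1<\dots<r_l$ be the times $s_j$ with $j\in J$, and put $r_0=0$, $r_{l+1}=t$.

The factors $V_j''$ map $L^\infty$ to $L^1$ and cut the product into $l+1$ blocks. Applying (4) to each block bounds the term by
$$\prod_{j\notin J}\|\widehat{V_j'}\|_1\ \prod_{j\in J}\|V_j''\|_1\ \prod_{p=0}^l(r_{p+1}-r_p)^{-n/2}.$$
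Moreover,
$$\prod_{p=0}^l\frac1{r_{p+1}-r_p}=\frac1t\prod_{p=1}^l\Big(\frac1{r_p-r_{p-1}}+\frac1{t-r_p}\Big)\le\frac1t\prod_{j\in J}\frac1{\sigma_j}.$$
The equality telescopes, because the bracket equals $\frac{t-r_{p-1}}{(r_p-r_{p-1})(t-r_p)}$. The inequality holds because $r_p=s_j$ implies $r_{p-1}\le s_{j-1}$.

Summing over $J$ gives
$$\|\Pi\|_{1\to\infty}\le t^{-n/2}\prod_j\big(\|\widehat{V_j'}\|_1+\sigma_j^{-n/2}\|V_j''\|_1\big).$$
Take the infimum over the splittings. ∎

**Lemma 5.** *If $k>\frac{n-2}2$ and $\delta>\frac{n+2}2$, there are $C,\varepsilon>0$ such that*
$$K_V(s)\le C\|V\|_{k,\delta}\min(s^{-1+\varepsilon},s^{-1-\varepsilon}).$$

*Proof.* Normalize $\|V\|_{k,\delta}=1$. Choose a real, radial, smooth $\phi_1$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\phi_R(x)=\phi_1(x/R)-\phi_1(2x/R)$ for $R=2,4,\dots$, and decompose $V$ in space and frequency:
$$V=\sum_{R,N\in\{1,2,4,\dots\}}V_{R,N},\qquad V_{R,N}=\phi_N(-i\nabla)(\phi_RV).$$
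For any $k,\delta>0$ we have the standard bound
$$|V_{R,N}(x)|\le CN^{-k}R^{-\delta}\langle x/R\rangle^{-2n}. \tag{5}$$

To see this, note that $g=\phi_RV$ is supported in $|x|\le2R$ and has $C^k$ norm $O(R^{-\delta})$. This gives (5) for $N=1$. For $N\ge2$ we have $V_{R,N}(x)=\int N^n\psi(Ny)g(x-y)\,dy$, where $\psi$ is a Schwartz function with all moments zero. So we may subtract from $g(x-y)$ its Taylor terms in $y$ of degree less than $k$. The remainder is $O(R^{-\delta}|y|^k)$ and vanishes unless $|x|\le2R+|y|$. It is therefore $O(R^{-\delta}|y|^k\langle y\rangle^{2n}\langle x/R\rangle^{-2n})$, and (5) follows.

By (5), Cauchy–Schwarz and Plancherel,
$$\|V_{R,N}\|_1\le CN^{-k}R^{n-\delta},\qquad \|\widehat{V_{R,N}}\|_1\le CN^{n/2-k}R^{n/2-\delta}. \tag{6}$$
Put the pieces with $Ns\le R$ into $V'$ and the others into $V''$. For $0\le\gamma\le n/2$ this gives
$$K_V(s)\le C\sum_{R,N}N^{n/2-k}R^{n/2-\delta}\min\Big(1,\frac R{Ns}\Big)^{n/2}\le Cs^{-\gamma}\sum_{R,N}N^{n/2-\gamma-k}R^{n/2+\gamma-\delta}.$$
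The last sum converges for $\gamma=1\pm\varepsilon$ when $\varepsilon$ is small. ∎

*Proof of Proposition 3.* Integrate the bound of Lemma 4 in the order $s_m,s_{m-1},\dots,s_1$. By Lemma 5, each integration contributes at most
$$\int_{s_{j-1}}^tK_{V_j}(\sigma_j)\,ds_j\le4\int_0^tK_{V_j}(s)\,ds\le C_0\min(t,1)^\varepsilon\|V_j\|_{k,\delta}.\qquad∎$$

## 3. From Duhamel iterates to the group

In this section $*$ denotes convolution in $t\in\mathbb R$.

**Proposition 6.** *Let $V=W+q$, with $W\in L^\infty$ and $q\in L^1\cap L^\infty$. Put*
$$E_0(t)=\mathbf 1_{t>0}\,e^{it(-\Delta+W)},\qquad E_j=E_{j-1}*iqE_0.$$
*Suppose that, for some $\varepsilon>0$ and all $j\ge0$,*
$$\|E_j(t)\|_{1\to\infty}\le c_j\,t^{-n/2}\min(t,1)^{\varepsilon j},\qquad t>0. \tag{7}$$
*Then (1) holds for all sufficiently large $a$.*

*Proof.* Say that an operator-valued function on $\mathbb R$ *decays* if its norm is $O(\langle t\rangle^{-n/2})$. Since $n/2>1$, a convolution of decaying functions decays.

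Write $iq=wv$ with $|v|=|w|=|q|^{1/2}\in L^2\cap L^\infty$. Multiplication by $v$ or $w$ maps $L^\infty\to L^2$ and $L^2\to L^1$. Put
$$S(t)=\mathbf 1_{t>0}\,e^{itH},\qquad T=vSw,\qquad T_0=vE_0w.$$
Both $T$ and $T_0$ are uniformly bounded on $L^2$. Duhamel's formula gives
$$S=E_0+E_0*iqS=E_0+S*iqE_0,\qquad T=T_0+T_0*T. \tag{8}$$

Let $a>\|V\|_\infty$. Choose $\eta\in C_c^\infty(\mathbb R)$ equal to $1-\chi_a$ on $[-a,\infty)$, an interval that contains the spectrum of $H$. Write $\eta(\lambda)=\int h(s)e^{-is\lambda}ds$ with $h$ Schwartz. For bounded $F$, define the high-pass filter
$$F^\sharp=F-h*F.$$
It preserves decay and commutes with convolution by integrable functions. By the spectral theorem, it sends $t\mapsto e^{itH}$ to $t\mapsto e^{itH}\chi_a(H)$.

**Step 1: for large $a$, the function $T^\sharp$ decays in the $L^2\to L^2$ norm.**

By (7), $E_0(t)$ has an integral kernel bounded by $c_0t^{-n/2}$. So $T_0(t)$ has Hilbert–Schmidt norm at most $c_0\|q\|_1t^{-n/2}$. As $T_0$ is also bounded, it decays in the operator norm.

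Fix a Schwartz function $\rho$ with $\int\rho=1$ and Fourier support in $[-1,1]$. Put $\rho_a(t)=a\rho(at)$ and $B=T_0-T_0*\rho_a$. Then $B$ decays, and
$$\int\|B(t)\|_{2\to2}\,dt\to0\qquad\text{as }a\to\infty.$$
Indeed, the part $\mathbf 1_{t\le\tau}T_0$ contributes $O(\tau)$, uniformly in $a$. For each $\tau>0$, the part $\mathbf 1_{t>\tau}T_0$ is an integrable function with values in the separable Hilbert space of Hilbert–Schmidt operators. Its contribution tends to zero because $\rho_a$ is an approximate identity.

Take any $a$ so large that this integral is at most $1/2$. Since $\eta=1$ on $[-a,a]$, we have $\rho_a*h=\rho_a$, and hence $\rho_a*T^\sharp=0$. Filtering (8) therefore gives
$$T^\sharp=T_0^\sharp+T_0*T^\sharp=T_0^\sharp+B*T^\sharp.$$
Because $T^\sharp$ is bounded, iteration yields $T^\sharp=\sum_{j\ge0}B^{*j}*T_0^\sharp$.

In the $j$th term, the $j+1$ time arguments add up to $t$, so one of them has modulus at least $|t|/(j+1)$. Bound that factor pointwise and integrate the others. This gives
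$$\|T^\sharp(t)\|_{2\to2}\le C\langle t\rangle^{-n/2}\sum_{j\ge0}(j+1)^{1+n/2}\,2^{-j},$$
as required.

**Step 2: passing to the $L^1\to L^\infty$ norm.**

Fix an integer $M$ with $\varepsilon M\ge n/2$. By (7), $E_M:L^1\to L^\infty$ decays. Hence so do $vE_M:L^1\to L^2$ and $E_Mw:L^2\to L^\infty$. Applying each of the two formulas for $S$ in (8) $M+1$ times gives
$$S=\sum_{j=0}^{2M+1}E_j+Z,\qquad Z=E_Mw*T*vE_M. \tag{9}$$
In the $L^1\to L^\infty$ norm, $Z$ is bounded. In the same norm, $Z^\sharp=E_Mw*T^\sharp*vE_M$ decays, by Step 1.

Let $\theta$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put $Y(t)=\theta(t)e^{itH}$. Then
$$Y-Z=\theta\sum_{j=0}^{2M+1}E_j-(1-\theta)Z.$$
The first term decays by (7). The second is bounded and supported in $[0,2]$. Thus $Y^\sharp=(Y-Z)^\sharp+Z^\sharp$ decays in the $L^1\to L^\infty$ norm.

**Step 3: removing the time cutoff.**

Filtering the identity $e^{itH}=Y(t)+(1-\theta(t))e^{itH}$ gives
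$$e^{itH}\chi_a(H)=Y^\sharp(t)+(1-\theta(t))e^{itH}-g_t(H), \tag{10}$$
where
$$g_t(\lambda)=\int h(t-s)(1-\theta(s))e^{is\lambda}\,ds.$$
Let $t>0$. The first term on the right of (10) is $O(t^{-n/2})$ by Step 2. The second vanishes for $t\ge2$, and for $t\le2$ it is $O(t^{-n/2})$ by (7) and (9).

The integrand defining $g_t$ is smooth and supported in $s\le2$. Since $h$ is Schwartz, integration by parts gives
$$|g_t(\lambda)|\le C\langle t\rangle^{-n}\langle\lambda\rangle^{-n}.$$
Let $c=\|V\|_\infty+1$. The Trotter product formula gives $|e^{-s(H+c)}f|\le e^{-s}e^{s\Delta}|f|$, so $\|e^{-s(H+c)}\|_{1\to2}\le Ce^{-s}s^{-n/4}$. Therefore
$$(H+c)^{-n/2}=\frac1{\Gamma(n/2)}\int_0^\infty s^{n/2-1}e^{-s(H+c)}\,ds$$
maps $L^1\to L^2$, and by duality $L^2\to L^\infty$. It follows that
$$\|g_t(H)\|_{1\to\infty}\le C\|(H+c)^ng_t(H)\|_{2\to2}\le C\langle t\rangle^{-n}.$$
This proves (1) for $t>0$. For $t<0$, apply this result to $\overline{\chi_a}$ and take adjoints. ∎

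## 4. Proof of Theorem 1

Choose $\delta'$ with $\frac{n+2}2<\delta'<\delta$, and let $C_0,\varepsilon$ be the constants in (2) for the pair $(k,\delta')$. Put $q=\phi_1(x/R)V$ and $W=V-q$. Then $q$ has compact support and $\|W\|_{k,\delta'}=O(R^{\delta'-\delta})$. Fix $R$ so large that $C_0\|W\|_{k,\delta'}\le1/2$.

For $t>0$, the Dyson series
$$E_0(t)=\sum_{m\ge0}i^mD_t(W,\dots,W)\qquad(m\text{ factors }W)$$
converges in the $L^2$ operator norm, uniformly for bounded $t$. So $E_j(t)$ is a sum over $m_0,\dots,m_j\ge0$ of Dyson terms multiplied by powers of $i$. Each has $j$ factors $q$ and $m_0+\dots+m_j$ factors $W$. By (2),
$$\|E_j(t)\|_{1\to\infty}\le2^{j+1}\,t^{-n/2}\big(C_0\min(t,1)^\varepsilon\|q\|_{k,\delta'}\big)^j.$$
This is (7), and Proposition 6 gives (1). ∎

This completes the proof of the main theorem of [3].

**Remark.** The conditional Theorem 1.2 of [3] follows from Proposition 6 with $W=0$ and $q=V$. Its hypotheses give $V\in L^1\cap L^\infty$ and (7) for $t\le1$. For $t\ge1$, they also say that the intervals $[0,\frac12]$ and $[t-\frac12,t]$ contribute $O(t^{-n/2})$ to the integral defining $E_j(t)$. By induction on $j$, the remaining interval contributes at most
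$$C\|V\|_1\int_{1/2}^{t-1/2}(t-s)^{-n/2}s^{-n/2}\,ds\le C't^{-n/2}.$$
So (7) holds for all $t>0$.

## 5. Supplement: the optimal threshold

Section 4 used the lower bound on $k$ only through (2). To prove Theorem 2, it therefore suffices to prove (2) for $k>\frac{n-3}2$ and $\delta>\frac{n+2}2$.

By (5), the dyadic decomposition converges absolutely in $L^\infty$, so we may expand $D_t$ multilinearly. From now on, $V_j$ denotes a dyadic piece, with parameters $R_j,N_j$, of a potential of unit $\mathcal C^k_\delta$ norm. It is a real Schwartz function, and $\widehat V_j$ is supported in $|\xi|\le2N_j$. By (5) and Plancherel,
$$\|\partial^\alpha\widehat V_j\|_2\le CA_jR_j^{|\alpha|}\quad(|\alpha|\le2),\qquad A_j=N_j^{-k}R_j^{n/2-\delta}. \tag{11}$$
Put $b_j=A_jR_jN_j^{(n-3)/2}$.

On $X=L^1\cap L^2$, the operator $V_jU(s)$ has norm $O(\langle s\rangle^{-n/2})$. So for $f\in X$, the $L^2$-valued function $V_l[s_l]\cdots V_1[s_1]f$ is absolutely integrable over $s\in\mathbb R^l$. Its integral over any region defines a bounded map $X\to L^2$. In particular we may define
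$$\Omega(V_1,\dots,V_l)f=\int_{s_1<\dots<s_l<0}V_l[s_l]\cdots V_1[s_1]f\,ds,$$
with $\Omega$ the identity when $l=0$. These are the Born terms of a wave operator.

**Lemma 7.** *There is $C$, independent of $l$ and of the pieces, such that for all Schwartz $f$,*
$$\|\Omega(V_1,\dots,V_l)f\|_\infty\le C^l\,b_1\cdots b_l\,\|f\|_\infty. \tag{12}$$

*Proof.* We derive Yajima's formula and then estimate its kernel. The gain comes from the fact that consecutive directions in the formula are close to each other.

*The formula.* Put $p_0=0$ and $\Phi(p)=\prod_{j=1}^l\widehat V_j(p_j-p_{j-1})$, so that $\Phi\in C_c^\infty(\mathbb R^{nl})$. Let $\tau_j=s_{j+1}-s_j$, where $s_{l+1}=0$. Iterating (3) gives
$$V_l[s_l]\cdots V_1[s_1]f(x)=\int\Phi(p)\,e^{ix\cdot p_l+i\sum\tau_j|p_j|^2}f\Big(x+2\sum\tau_jp_j\Big)dp.$$
Integrate over $\tau\in(0,\infty)^l$. Substitute $p_j=r_j\omega_j$ with $\omega_j\in\mathbb S^{n-1}$, and $u_j=r_j\tau_j$. The result is
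$$\Omega f(x)=\iint_{u\in(0,\infty)^l}L(u_1,\dots,u_{l-1},u_l+x\cdot\omega_l;\omega)\,f\Big(x+2\sum u_j\omega_j\Big)du\,d\omega, \tag{13}$$
where
$$L(u;\omega)=\int_{(0,\infty)^l}e^{iu\cdot r}\,\Phi(r_1\omega_1,\dots,r_l\omega_l)\prod_jr_j^{n-2}\,dr.$$

To justify the change in the order of integration, first insert the factor $\prod e^{-\mu\tau_j}=\prod e^{-\mu u_j/r_j}$ with $\mu>0$. We have $|\partial_r^\alpha e^{-c/r}|\le Cr^{-\alpha}$ for $\alpha\le2$, uniformly in $c\ge0$. Since $n\ge4$, we can integrate by parts twice in each $r_j$ without boundary terms. For fixed $x$, the $r$-integral is thus $O(\prod\langle u_j\rangle^{-2})$, uniformly in $\mu$ and $\omega$. Dominated convergence as $\mu\to0$ gives (13).

By (13), it suffices to show that $\|L\|_1\le C^l\prod b_j$, where the norm is taken over $\mathbb R^l\times(\mathbb S^{n-1})^l$.

*Angular support.* Take a smooth partition $\sum_{\lambda\in2^{\mathbb Z}}\beta(r/\lambda)=1$ on $(0,\infty)$, with $\beta$ supported in $[\frac12,2]$. For $\lambda\in(2^{\mathbb Z})^l$, define $L_\lambda$ by replacing each $r_j^{n-2}$ in $L$ with $\beta_j(r_j)=r_j^{n-2}\beta(r_j/\lambda_j)$. Then $L=\sum_\lambda L_\lambda$.

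On the support of $\Phi$ we have $r_1\le2N_1$ and, for $j\ge2$,
$$r_j|\omega_j-\omega_{j-1}|\le|p_j-p_{j-1}|+|r_j-r_{j-1}|\le4N_j.$$
So $L_\lambda$ vanishes unless $\lambda_1\le4N_1$ and $|\omega_j-\omega_{j-1}|\le8N_j/\lambda_j$ for all $j\ge2$. Its support in $\omega$ therefore has measure at most $C^l\prod_j\min(1,N_j/\lambda_j)^{n-1}$.

*Weighted $L^2$ bound.* Put $d_j=R_jR_{j+1}$, with $R_{l+1}=1$. For $J\subset\{1,\dots,l\}$, put $\partial_J=\prod_{j\in J}d_j^{-1}\partial_{r_j}$. Apply Cauchy–Schwarz in $(u,\omega)$ with the weight $\prod\langle u_j/d_j\rangle$, and then Plancherel in $u$. Since $\prod d_j^{1/2}\le\prod R_j$, we get
$$\|L_\lambda\|_1\le C^l\prod_j\Big(R_j\min(1,N_j/\lambda_j)^{\frac{n-1}2}\Big)\sum_J\Big\|\partial_J\Big(\Phi\prod_j\beta_j\Big)\Big\|_{L^2(dr\,d\omega)}.$$
We have $|\beta_j(r)|+r|\beta_j'(r)|\le C\lambda_j^{(n-3)/2}r^{(n-1)/2}$. By the Leibniz rule, the last norm is at most
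$$C^l\prod_j\lambda_j^{\frac{n-3}2}\sum_{I\subset J}\Big\|\prod_{j\in J\setminus I}(d_jr_j)^{-1}\,\partial_I\Phi\Big\|_{L^2(dp)}.$$

Apply Hardy's inequality $\|g/r\|_{L^2(\mathbb R^n)}\le\frac2{n-2}\|\partial_rg\|_{L^2(\mathbb R^n)}$ in each variable $p_j$ with $j\in J\setminus I$. It bounds every norm in this sum by $\|\partial_J\Phi\|_{L^2(dp)}$.

In $\partial_J\Phi$, the derivative $\partial_{r_j}=\omega_j\cdot\nabla_{p_j}$ falls on $\widehat V_j$ or on $\widehat V_{j+1}$. So there are at most $2^l$ terms, and each factor is differentiated at most twice. Also $d_j\ge\max(R_j,R_{j+1})$. Changing variables to $\xi_j=p_j-p_{j-1}$ and using (11) gives $\|\partial_J\Phi\|_{L^2(dp)}\le C^l\prod A_j$.

Altogether,
$$\|L\|_1\le C^l\prod_j\Big(A_jR_j\sum_{\lambda_j\in2^{\mathbb Z}}\lambda_j^{\frac{n-3}2}\min(1,N_j/\lambda_j)^{\frac{n-1}2}\Big).$$
The summand equals $\lambda_j^{(n-3)/2}$ for $\lambda_j\le N_j$, and $N_j^{(n-1)/2}/\lambda_j$ for $\lambda_j>N_j$. Since $n>3$, the sum is $O(N_j^{(n-3)/2})$. This proves (12). ∎

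*Proof of Theorem 2.* For $t>0$ and almost every $s\in\mathbb R^m$,
$$\mathbf 1_{0<s_1<\dots<s_m<t}=\sum_{l=0}^m(-1)^l\,\mathbf 1_{0>s_1>\dots>s_l}\,\mathbf 1_{s_{l+1}<\dots<s_m<t}.$$
To check this, put $s_0=0$ and $s_{m+1}=t$, and split the $l$th term according to the sign of $s_{l+1}-s_l$. The sum then telescopes.

Multiply by $U(t)V_m[s_m]\cdots V_1[s_1]f$, with $f\in X$, and integrate. We obtain $D_tf=\sum_l(-1)^lP_lQ_lf$, where
$$Q_lf=\int_{0>s_1>\dots>s_l}V_l[s_l]\cdots V_1[s_1]f\,ds,$$
$$P_lg=U(t)\int_{s_{l+1}<\dots<s_m<t}V_m[s_m]\cdots V_{l+1}[s_{l+1}]g\,ds.$$
For Schwartz $g$, taking adjoints and shifting the times by $t$ give, respectively,
$$\langle Q_lf,g\rangle=\langle f,\Omega(V_l,\dots,V_1)g\rangle,\qquad P_lg=\Omega(V_{l+1},\dots,V_m)U(t)g.$$
Lemma 7 therefore yields
$$\|Q_lf\|_1\le C^lb_1\cdots b_l\|f\|_1,\qquad\|P_lg\|_\infty\le C^{m-l}b_{l+1}\cdots b_m\,t^{-n/2}\|g\|_1.$$
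The second bound extends by density to all $g\in X$, and so applies to $g=Q_lf$. Hence
$$\|D_t(V_1,\dots,V_m)\|_{1\to\infty}\le t^{-n/2}\prod_j\big(CA_jR_jN_j^{(n-3)/2}\big). \tag{14}$$
On the other hand, (4) and (6) give
$$\|D_t(V_1,\dots,V_m)\|_{1\to\infty}\le t^{-n/2}\prod_j\big(Ct\,A_jN_j^{n/2}\big). \tag{15}$$

For $t\ge1$ use (14). For $t\le1$ use the geometric mean of (14) and (15), with weights $1-\varepsilon$ and $\varepsilon$. In both cases,
$$\|D_t(V_1,\dots,V_m)\|_{1\to\infty}\le t^{-n/2}\prod_j\Big(C\min(t,1)^\varepsilon\,R_j^{\frac{n+2}2-\delta}\,N_j^{\frac{n-3+3\varepsilon}2-k}\Big).$$
For small $\varepsilon$, the exponents of $R_j$ and $N_j$ are both negative. Summing over all dyadic $R_j,N_j$ gives (2), and Section 4 completes the proof. ∎
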